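\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\h}{\mathbf h}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\title[Residues and obstructed curves on a cubic surface]{Residues and
obstructed space curves\\ on a smooth cubic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 14C05; Secondary 14D15, 14H50}
\keywords{Hilbert scheme, space curve, cubic surface, residue}

\begin{document}

\begin{abstract}
Nasu proved the Kleppe--Ellia conjecture on non-reduced components of the
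Hilbert scheme of space curves in the quadratically normal case. We give a
short, self-contained proof of his theorem. The obstruction is split into
contributions of lines on the cubic surface, and each contribution is
evaluated by the residue theorem on a conic. The same calculation proves his
sufficient condition for a curve on a cubic surface to be obstructed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Hilbert scheme $H(d,g)^{sc}$ of smooth connected curves of degree $d$ and
genus $g$ in $\PP^3$ can be non-reduced along an entire component. The first
example, due to Mumford \cite{Mumford}, consists of curves on smooth cubic
surfaces, and Kleppe \cite{Kleppe87} placed it in the following framework. An
irreducible closed subset $W\subset H(d,g)^{sc}$ is a \emph{$3$-maximal
family} if its general member lies on a cubic but on no quadric, while the
general member of any larger irreducible closed subset lies on no cubic.
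Throughout, $W$ is such a family, and its general member $C$ is assumed to lie
on a smooth cubic. For $d>9$ one has $\dim W=d+g+18$, and the tangent space of
$H(d,g)^{sc}$ at $[C]$ has dimension $\dim W+h^1(\cI_C(3))$. Every component
has dimension at least $4d$, so $W$ can be a component only if $g\ge 3d-18$.

\begin{conj}[Kleppe \cite{Kleppe87}, Ellia \cite{Ellia87}]\label{conj}
Let $d>9$ and $g\ge 3d-18$. If $H^1(\cI_C(1))=0$ and $H^1(\cI_C(3))\ne0$, then
$W$ is the support of a generically non-reduced component of $H(d,g)^{sc}$.
\end{conj}

After several partial results (see Remark~\ref{rmk:known}), Nasu established
the conjecture for all quadratically normal curves. Our aim is to give a
simpler proof of his theorem.

\begin{thm}[{Nasu \cite[Theorem 1.2]{Nasu19}}]\label{thm:main1}
Let $d>9$ and $g\ge 3d-18$. If $H^1(\cI_C(2))=0$ and $H^1(\cI_C(3))\neq0$, then
$W$ is an irreducible component of $(H(d,g)^{sc})_{\rm red}$, and
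$H(d,g)^{sc}$ is generically non-reduced along $W$.
\end{thm}

The second theorem of \cite{Nasu19} comes out of the same calculation. A curve
is called \emph{obstructed} if it is a singular point of the Hilbert scheme.

\begin{thm}[{Nasu \cite[Theorem 1.3]{Nasu19}}]\label{thm:main2}
Let $C$ be a smooth connected curve on a smooth cubic surface $S$ with
hyperplane class $\h$, such that $|C-4\h|\ne\emptyset$. Let $E\subset S$ be a
line, and put $m=3-C.E$ and $\Delta=C-4\h-2mE$. Then $C$ is obstructed in each
of the following cases:
\begin{enumerate}
\item $m=1$;
\item $m\in\{2,3\}$, and $H^0(S,\Delta)\to H^0(E,\Delta|_E)$ is surjective.
\end{enumerate}
\end{thm}

As in the work of Curtin \cite{Curtin} and Nasu \cite{Nasu06,Nasu19}, we show
that a first order deformation of $C$ which leaves all cubics does not extend
to second order. In \cite{Nasu19} this is deduced from a general
obstructedness criterion for curves on threefolds, developed in
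\cite{MukaiNasu,Nasu17}, whose hypotheses are verified by means of a vanishing
theorem proved in coordinates on the Picard group. We need neither result.

Here is the argument. On a first order deformation $\tilde C$, the equation of
the cubic restricts to $tu$ with $u\in H^0(\cO_C(3))$. If $\tilde C$ extends
to second order, then $u$ lifts to $\tilde C$. Now $u$ has a partial fraction
expansion, with one term for each line on the cubic meeting $C$ twice. For
fixed $\tilde C$ the obstruction to lifting a section is linear, so the terms
can be treated one at a time, and the residue theorem on a conic turns the
obstruction of each term into a sum of two residues on its line. Finally,
$g\ge 3d-18$ guarantees, by a dimension count, enough differentials to detect
each line separately.

Several ingredients are borrowed. The necessary condition on $u$ is a form of
a criterion of Fl{\o}ystad \cite[Corollary 1.3]{Floystad}. The use of sections
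with poles along lines, the section $w$ of \eqref{eq:w} and the genericity
condition of Lemma~\ref{lem:general} are found in \cite{Nasu06}, which builds
on \cite{Curtin}. The first step in the proof of Proposition~\ref{prop:key} is
a variant of the cocycle calculation made there. Nasu has recently carried
these methods over to intersections of quadrics \cite{Nasu25,Nasu26}. Our
contribution is the term by term evaluation by residues, and the count that
separates the lines.

Standard material is collected in \S\S\ref{subsec:linear}--\ref{subsec:primary},
and the residue calculation is in \S\ref{subsec:residue}. The two theorems are
proved in \S\ref{sec:proof}, and \S\ref{sec:examples} illustrates the proof.
The ground field $k$ is algebraically closed of characteristic $0$.

\section{Preliminaries}\label{sec:prelim}

In this section $S=\{f=0\}\subset\PP^3$ is a smooth cubic surface with
hyperplane class $\h=-K_S$, and $C\subset S$ is a smooth connected curve of
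degree $d>9$ and genus $g$. We use the same letter for a homogeneous form and
its restrictions. For an effective divisor $D$, sections of $\cO_S(n)(D)$ are
viewed as rational sections of $\cO_S(n)$ with poles bounded by $D$.

\subsection{Linear systems on cubic surfaces}\label{subsec:linear}

We use the following classical facts.
\begin{itemize}
\item Every global section of $\cO_S(n)$ is a form of degree $n$, and
$H^1(\cO_S(n))=0$.
\item The irreducible curves of negative self-intersection on $S$ are the
lines, and a line $E$ has $E^2=-1$.
\item If $D$ is nef, then $|D|$ is nonempty and base point free (see e.g.\
\cite[Theorem III.1]{Harbourne}). If moreover $D^2>0$, then
$H^1(S,-D)=H^1(S,K_S+D)=0$ by Kawamata--Viehweg vanishing.
\end{itemize}
The first lemma is the usual Zariski decomposition.

\begin{lem}\label{lem:zariski}
Let $D$ be an effective divisor on $S$. The lines $E$ with $D.E<0$ are pairwise
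disjoint, and $D_0=D+\sum_{D.E<0}(D.E)E$ is effective and nef. In particular, a
line $E$ with $D.E=0$ is disjoint from some member of $|D|$.
\end{lem}

\begin{proof}
The sum of two distinct lines that meet has degree $0$ on both of them, so it
is nef. This gives the disjointness. A line $E$ occurs in $D$ with
multiplicity at least $-D.E$, so $D_0$ is effective. It has degree $0$ on the
subtracted lines. Any other line $E'$ either misses all of these, and then
$D_0.E'=D.E'\ge0$, or meets one of them, say $E$, and then
$D_0.E'=D_0.(E+E')\ge0$. Thus $D_0$ is nef. As $|D_0|$ is base point free, a
line $E$ with $D.E=0$ is not contained in the general member of $|D|$, and
hence does not meet it.
\end{proof}

Let $E=\{x=y=0\}$ be a line on $S$, and write $f=yA-xB$ with quadratic forms
$A,B$. These have no common zero on $E$, because $S$ is smooth. Thus a local
equation of $E$ in $S$ is $x$ where $A\ne0$, and $y$ where $B\neq0$. It follows
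that
\begin{equation}\label{eq:w}
w:=\frac Ax=\frac By
\end{equation}
is a global section of $\cO_S(1)(E)$ which generates this sheaf at every point
of $E$. Note that $aw|_C$ is regular whenever the form $a$ vanishes on the
scheme $C\cap E$.

It also follows that the conics residual to $E$ in the planes through $E$ form
a base point free pencil, of class $\h-E$. They cut out on $E$ a base point
free pencil
\[
\Lambda_E\subsetneq|\cO_E(2)|.
\]

\begin{lem}[{cf.\ \cite[Lemma 3.3]{Nasu06}}]\label{lem:general}
If $C.E=2$, then $C'|_E\notin\Lambda_E$ for general $C'\in|C|$.
\end{lem}

\begin{proof}
Both $C$ and $\h-E$ are nef, and $C^2=2g-2+d>0$. Hence
$H^1(S,C-E)=H^1(S,K_S+C+(\h-E))=0$, and $|C|$ cuts out all of $|\cO_E(2)|$.
\end{proof}

\subsection{3-maximal families}\label{subsec:maximal}

We recall some computations of Kleppe \cite{Kleppe87}. By adjunction
$N_{C/S}\simeq\omega_C(1)$, so $h^1(N_{C/S})=0$ and $h^0(N_{C/S})=d+g-1$.
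Therefore the pairs $(C,S)$ form a smooth scheme of dimension $(d+g-1)+19$. As
$d>9$, the curve $C$ lies on only one cubic. So each of the finitely many
connected components of this scheme has an irreducible image of dimension
$d+g+18$ in $H(d,g)^{sc}$. By maximality, $W$ is the closure of one of these
images. The normal bundle sequence gives an exact sequence
\begin{equation}\label{eq:normal}
0\longrightarrow H^0(N_{C/S})\longrightarrow H^0(N_{C/\PP^3})
\overset{\pi}{\longrightarrow}H^0(\cO_C(3))\longrightarrow0 .
\end{equation}
The cubic forms make up a $19$-dimensional subspace of $H^0(\cO_C(3))$, with
quotient $H^1(\cI_C(3))\simeq H^1(S,3\h-C)$. Hence
\begin{equation}\label{eq:tangent}
h^0(N_{C/\PP^3})=d+g+18+h^1(\cI_C(3)).
\end{equation}
Finally, $h^0(S,3\h-C)=0$, and $\chi(S,3\h-C)=g-3d+18$ by Riemann--Roch. By
Serre duality,
\begin{equation}\label{eq:RR}
h^0(S,C-4\h)=g-3d+18+h^1(\cI_C(3)).
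\end{equation}

\subsection{Primary obstructions}\label{subsec:primary}

Let $\tilde C$ be a first order deformation of $C$ in $\PP^3$, that is, an
embedded deformation over $k[t]/(t^2)$. By flatness
$t\cO_{\tilde C}\simeq\cO_C$, so
\[
f|_{\tilde C}=tu\qquad\text{for a unique }u\in H^0(\cO_C(3)).
\]
Up to sign, $u$ is the image under $\pi$ of the tangent vector defined by
$\tilde C$. Following \cite{MukaiNasu}, we call it the \emph{exterior
component} of $\tilde C$. We say that $\tilde C$ \emph{extends} if it is
induced by a deformation over $k[t]/(t^3)$.

Let $s\in H^0(\cO_C(3))$ and $\omega\in H^0(\omega_C(-3))$. Choose a lift
$\tilde s$ of $s$ to $\cO_{\tilde C}(3)$ at the generic point, and a regular
lift $\tilde s_p$ at each closed point $p$. Then $\tilde s-\tilde s_p=tr_p$ for
a rational section $r_p$ of $\cO_C(3)$, and we put
\[
\langle s,\omega\rangle=\sum_{p\in C}\Res_p(r_p\,\omega).
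\]
This does not depend on the $\tilde s_p$, nor, by the residue theorem, on
$\tilde s$. It is linear in $s$. It vanishes if $s$ lifts to a global section
of $\cO_{\tilde C}(3)$, for instance if $s$ is a cubic form.

\begin{lem}[{cf.\ \cite[Corollary 1.3]{Floystad}}]\label{lem:lift}
If $\tilde C$ extends, then $\langle u,\omega\rangle=0$ for all $\omega$.
\end{lem}

\begin{proof}
Let $C_2$ be an extension over $k[t]/(t^3)$. By flatness
$t\cO_{C_2}\simeq\cO_{\tilde C}$. Thus $f|_{C_2}=t\tilde u$, where
$\tilde u\in H^0(\cO_{\tilde C}(3))$ lifts $u$.
\end{proof}

\begin{lem}[{cf.\ \cite[Corollary 2.18]{Nasu19}}]\label{lem:cone}
If the exterior component of every $\tilde C$ that extends is a cubic form,
then $\dim_{[C]}H(d,g)^{sc}\le d+g+18$.
\end{lem}

\begin{proof}
Write the completed local ring at $[C]$ as $R=k[[z_1,\dots,z_n]]/I$ with
$I\subset(z_1,\dots,z_n)^2$. The quadratic parts of the elements of $I$ vanish
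at each point $v$ of the tangent cone. So $z_i\mapsto v_it$ defines a
homomorphism $R\to k[t]/(t^3)$, and $v$ extends. Hence the tangent cone, whose
dimension is $\dim R$, is supported in the preimage under $\pi$ of the cubic
forms. This preimage has dimension $(d+g-1)+19$.
\end{proof}

\subsection{A residue calculation}\label{subsec:residue}

If a rational $2$-form $\Omega$ on $S$ has at most a simple pole along a smooth
curve $\Gamma$, we write $\Res_\Gamma\Omega$ for its Poincar\'e residue, a
rational $1$-form on $\Gamma$. The same notation is used for forms twisted by
$\cO_S(n)$. Suppose that $\Gamma$ and $\Gamma'$ cross transversally at $p$, and
that near $p$ the poles of $\Omega$ are bounded by $\Gamma+\Gamma'$. Writing
$\Omega=\varphi\,dz_1\wedge dz_2/(z_1z_2)$ with $\varphi$ regular, we see that
\begin{equation}\label{eq:swap}
\Res_p\Res_\Gamma\Omega=-\Res_p\Res_{\Gamma'}\Omega .
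\end{equation}

Fix a first order deformation $\tilde C$ with exterior component $u$, and a
line $E\subset S$ with $m:=3-C.E\in\{1,2,3\}$. Let $w$ be as in \eqref{eq:w}.
Only the case $m=1$ is used for Theorem~\ref{thm:main1}.

\begin{prop}\label{prop:key}
Let $s=a_1w+\dots+a_mw^m$, where $a_j$ is a form of degree $3-j$ and
$a_m|_E\ne0$. Let $\eta$ be a rational section of $\omega_S(-3)$ with
\[
\dv\eta=D+2mE-C,\qquad D\ge0,
\]
and put $\omega=\Res_C\eta\in H^0(\omega_C(-3))$. Suppose that $s|_C$ is
regular, and that $u=\beta|_C$, where $\beta-s$ is a global section of
$\cO_S(3)(D)$ without poles near $E$.
\begin{enumerate}
\item If $E\subset D$, then $\langle s|_C,\omega\rangle=0$.
\item If $E\not\subset D$ and $(C+D)|_E\notin\Lambda_E$, then
$\langle s|_C,\omega\rangle\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\dv x=E+Q$ and $\dv y=E+Q'$, so that $Q$ and $Q'$ are disjoint conics.
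Replacing $(x,A)$ by $(x+\lambda y,A+\lambda B)$ changes neither $f$ nor $w$.
By Bertini's theorem we may thus assume that $Q$ is smooth, is transversal to
$C$ and to $E$, and misses $C\cap E$. Put $P(T)=\sum a_jT^j$, so that $s=P(w)$,
and consider the rational $2$-form
\[
\Omega=\frac{P'(w)\,\beta}{xy}\,\eta .
\]
Its divisor is $G-C-E-Q-Q'$, where
\begin{equation}\label{eq:G}
G=\bigl(\dv P'(w)+(m-1)E\bigr)+\bigl(\dv\beta+mE\bigr)+D\ \ge\ 0 .
\end{equation}

\emph{Step 1: residues on $C$.} We compute the pairing with the lift
$\tilde s=P(A/x)|_{\tilde C}$. It is regular where $x\ne0$, so only points of
$C\cap E$ and $C\cap Q$ can contribute. At $p\in C\cap E$ the section
$x^m\tilde s$ is regular, hence so is $x^mr_p$. As $\omega$ is divisible by
$x^{2m}$ at $p$, the residue there is $0$. At $p\in C\cap Q$ we have
$y(p)\ne0$, and we take $\tilde s_p=P(B/y)|_{\tilde C}$. On $\tilde C$,
\[
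\frac Ax-\frac By=\frac f{xy}=t\,\frac u{xy},
\]
so $r_p=P'(w)u/(xy)$. Therefore
\[
\langle s|_C,\omega\rangle=\sum_{p\in C\cap Q}\Res_p\Res_C\Omega .
\]

\emph{Step 2: from $C$ to $E$.} The $1$-form $\Res_Q\Omega$ has poles only at
$C\cap Q$ and $E\cap Q$, and its residues add up to $0$. By \eqref{eq:swap}
this says that
\begin{equation}\label{eq:onE}
\langle s|_C,\omega\rangle=-\sum_{p\in E\cap Q}\Res_p\theta,
\qquad\text{where }\theta=\Res_E\Omega .
\end{equation}

\emph{Step 3: residues on $E$.} Since $s|_C$ is regular, $s$ vanishes on the
scheme $C\cap E$ as a section of $\cO_S(3)(mE)$. Its restriction to $E$ is
$a_mw^m$, and $\deg a_m=C.E$, so $\dv(a_m|_E)=C|_E$. The leading terms of
$P'(w)$ and $\beta$ along $E$ are $ma_mw^{m-1}$ and $a_mw^m$. Thus neither
bracket in \eqref{eq:G} involves $E$, and each restricts to $C|_E$ on $E$.

If $E\subset D$, then $\Omega$ has no pole along $E$ and $\theta=0$. This
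proves (1). Otherwise
\begin{equation}\label{eq:theta}
\dv\theta=(G-C-Q-Q')|_E=(C+D)|_E-(Q+Q')|_E .
\end{equation}
Let $V$ be the $3$-dimensional space of $1$-forms on $E\simeq\PP^1$ with poles
bounded by $(Q+Q')|_E$, and let $\rho\colon V\to k$ be the sum of the residues
at $E\cap Q$. Then $\rho\neq0$, as one sees from a form with one simple pole on
$Q$ and one on $Q'$. If $\theta_0$ has divisor $-Q|_E$, then $\rho$ kills
$\theta_0$ by the residue theorem, and it kills $(x/y)\theta_0$, which has no
pole on $Q$. These two forms therefore span $\ker\rho$. So every nonzero
element of $\ker\rho$ has divisor $Y-(Q+Q')|_E$ with $Y\in\Lambda_E$. Now (2)
follows from \eqref{eq:onE} and \eqref{eq:theta}.
\end{proof}

\section{Proof of Theorems \ref{thm:main1} and \ref{thm:main2}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Let $C\subset S$ be a general member of $W$. Moving $C$ in $|C|$, we may assume
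by Lemma~\ref{lem:general} that $C|_E\notin\Lambda_E$ for every line
$E\subset S$ with $C.E=2$. Let $E_1,\dots,E_r$ be these lines, and put
\[
F=E_1+\dots+E_r,\qquad M=C-3\h-F,\qquad\Delta=C-4\h-2F .
\]

\emph{Step 1: the lines.} No line $E\subset S$ has $C.E\le1$. Otherwise, choose
a linear form $\ell$ vanishing on $C\cap E$ but not on $E$. Then $\ell w|_C$ is
regular, so it is a quadratic form $q$, because $H^1(\cI_C(2))=0$. The nonzero
section $\ell w-q$ of $\cO_S(2)(E)$ vanishes on $C$, which forces $d\le7$.

By \eqref{eq:RR} and the hypotheses,
\[
h^0(S,C-4\h)\ge h^1(\cI_C(3))>0 .
\]
Apply Lemma~\ref{lem:zariski} to a member of $|C-3\h|$: the $E_i$ are disjoint
and $M$ is nef. Since $(C-4\h).E_i=-2$, every member of $|C-4\h|$ contains
$2F$, so $h^0(S,\Delta)=h^0(S,C-4\h)>0$. From $M=\h+F+\Delta$ we get
$M^2\ge M.\h>0$, whence $H^0(S,-M)=H^1(S,-M)=0$. The sequence
\[
0\longrightarrow\cO_S(3\h-C)\longrightarrow\cO_S(-M)\longrightarrow\cO_F
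\longrightarrow0
\]
now gives $h^1(\cI_C(3))=r$. Therefore
\begin{equation}\label{eq:count}
h^0(S,\Delta)\ge r .
\end{equation}

\emph{Step 2: partial fractions.} Let $\tilde C$ be a first order deformation
whose exterior component $u$ is not a cubic form. As $H^1(S,-M)=0$, we have
$u=\beta|_C$ for some $\beta\in H^0(\cO_S(3)(F))$. Let $w_i$ be the section
\eqref{eq:w} for $E_i$. If $\beta$ has a pole along $E_i$, choose a quadratic
form $q_i$ that agrees with $\beta/w_i$ on $E_i$, and put $s_i=q_iw_i$.
Otherwise put $s_i=0$. Then $\beta-\sum s_i$ has no poles, so
\[
\beta=c+s_1+\dots+s_r
\]
with a cubic form $c$. Each $s_i|_C$ is regular, because $s_i$ is regular away
from $E_i$, and $\beta-s_i$ is regular near $E_i$. Since $u$ is not a cubic
form, we may assume that $s_1\ne0$.

\emph{Step 3: isolating one line.} We have $\Delta.E_i=0$, so containing $E_i$
imposes at most one linear condition on $|\Delta|$. By \eqref{eq:count}, the
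system $|\Delta-E_2-\dots-E_r|$ is nonempty. It has degree $0$ on $E_1$, so by
Lemma~\ref{lem:zariski} one of its members misses $E_1$. Thus some
$D'\in|\Delta|$ contains $E_2,\dots,E_r$ and is disjoint from $E_1$.

Since $D'+2F-C\sim K_S-3\h$, this is the divisor of a rational section $\eta$
of $\omega_S(-3)$. Put $\omega=\Res_C\eta$. For each $i$ with $s_i\neq0$, apply
Proposition~\ref{prop:key} with $E=E_i$, $m=1$, $s=s_i$ and $D=D'+2(F-E_i)$.
For $i\ge2$ we have $E_i\subset D$. For $i=1$ the divisor $D$ misses $E_1$, so
$(C+D)|_{E_1}=C|_{E_1}\notin\Lambda_{E_1}$. Hence
\[
\langle u,\omega\rangle=\sum_{i=1}^r\langle s_i|_C,\omega\rangle
=\langle s_1|_C,\omega\rangle\ne0,
\]
and $\tilde C$ does not extend, by Lemma~\ref{lem:lift}.

Lemma~\ref{lem:cone} now gives $\dim_{[C]}H(d,g)^{sc}\le d+g+18=\dim W$, so $W$
is an irreducible component. By \eqref{eq:tangent}, $H(d,g)^{sc}$ is singular
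at the general point of $W$, and so it is generically non-reduced along $W$.
\end{proof}

\begin{rmk}\label{rmk:known}
Kleppe \cite{Kleppe87} and Ellia \cite{Ellia87} proved Conjecture~\ref{conj}
for $g$ above bounds of order $d^2/8$ and $d^2/10$ respectively, and the case
$h^1(\cI_C(3))=1$ is the main result of \cite{Nasu06}. Further cases, some of
them not quadratically normal, are treated in \cite{KleppeOttem,Kleppe17}. To
our knowledge the full conjecture remains open. Above, quadratic normality
serves only to exclude lines with $C.E\le1$. The first paragraph of Step~3
takes the place of the vanishing theorem \cite[Lemma 2.7]{Nasu19}.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Note that $d\ge12$ and $\Delta.E=m-1$. We first find $D\in|\Delta|$ with
$E\not\subset D$ and $(C+D)|_E\notin\Lambda_E$.

Let $m=1$. The singular locus of the Hilbert scheme is closed, so we may take
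$C$ general in $|C|$. Then $C|_E\notin\Lambda_E$ by Lemma~\ref{lem:general}.
Every member of $|C-4\h|$ contains $2E$, so $|\Delta|\ne\emptyset$, and
Lemma~\ref{lem:zariski} gives a member $D$ disjoint from $E$. For $m=2,3$, the
hypothesis says that $D|_E$ can be any effective divisor of degree $m-1$. The
divisors $(C+D)|_E$ then form a pencil with a base point if $m=2$, and all of
$|\cO_E(2)|$ if $m=3$. Neither system is contained in $\Lambda_E$.

Next we find $s$ as in Proposition~\ref{prop:key}. For $m=1$, take $s=a_1w$
with $\dv(a_1|_E)=C|_E$. For $m=3$, take $s=w^3$. For $m=2$, the section $w|_C$
has a simple pole at the single point $p$ of $C\cap E$. Take a linear form
$a_2$ vanishing at $p$ but not on $E$. Then $a_2w^2|_C$ has at most a simple
pole at $p$, which we cancel by adding a suitable $a_1w$.

By \eqref{eq:normal}, $u=s|_C$ is the exterior component of some $\tilde C$.
Proposition~\ref{prop:key}(2), with $\beta=s$ and $\dv\eta=D+2mE-C$, gives
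$\langle u,\omega\rangle\ne0$. By Lemma~\ref{lem:lift}, $\tilde C$ does not
extend, so the Hilbert scheme is singular at $[C]$.
\end{proof}

\section{Examples}\label{sec:examples}

We describe the divisor $D'$ of Step~3 for two known families. In both,
$g=3d-18$, so equality holds in \eqref{eq:count}. Also $C-2\h$ is nef with
positive self-intersection, so $H^1(\cI_C(2))\simeq H^1(S,2\h-C)=0$.

\begin{ex}[Mumford \cite{Mumford}]
Let $C\sim4\h+2E$ for a line $E$, so that $(d,g)=(14,24)$. Here $r=1$ and
$D'=0$. The single differential $\Res_C\eta$ with $\dv\eta=2E-C$ detects the
obstruction. The component has dimension $56$, and its general tangent space
has dimension $57$.
\end{ex}

\begin{ex}[{Nasu \cite[Example 4.1]{Nasu19}}]
View $S$ as the blow-up of $\PP^2$ at $p_1,\dots,p_6$, with exceptional lines
$E_i$, and let $\mathbf l$ be the pull-back of the class of a line. Let
$C\sim14\,\mathbf l-2\sum E_i$, so that $(d,g)=(30,72)$. Here $r=6$ and
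$\Delta\sim2\,\mathbf l$. The divisor $D'$ isolating $E_1$ is the total
transform of the conic through $p_2,\dots,p_6$. The component has dimension
$120$, and its general tangent space has dimension $126$.
\end{ex}

\end{document}
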